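\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Normalized averages, boundaries and $c_0$-saturated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elton's condition on a normalized basic sequence, imposed on any boundary of any Banach space, is shown to produce a block basis of transfinite normalized averages which is $(2+\e)$-equivalent to the unit vector basis of $c_0$. The constant $2$ is best possible. The same holds for normalized weakly null basic sequences in isomorphically polyhedral spaces, and the optimal order of the averages is determined for $C(K)$, $K$ countable. The result does not extend to $c_0$-saturated spaces, even with an unconditional basis. Moreover, there is a $c_0$-saturated space with a normalized weakly null basis whose positive cone contains no sequence equivalent to the unit vector basis of $c_0$.
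\end{abstract}
\maketitle

\section{Introduction}
We investigate when a copy of $c_0$ can be reached from a basic sequence by repeatedly adding vectors and normalizing their sum. All spaces are real.

Pe\l czy\'nski and Semadeni \cite{ps} proved that $C(K)$ is {\em $c_0$-saturated} when $K$ is countable and compact: each of its infinite-dimensional closed subspaces contains an isomorph of $c_0$. To locate these isomorphs, Gasparis, Odell and Wahl \cite{gow} attached to a normalized basic sequence $(e_n)$, a countable ordinal $\xi$ and an infinite set $M\subset\N$, a block basis $(\xi_n^M)_n$ of {\em normalized $\xi$-averages} (see Section \ref{S2}). Their main result, \cite[Theorem 6.1]{gow}, together with its extension \cite[Corollary 6.3]{gow}, concerns sequences in $C(K)$, $K$ compact metric, with $\sum_n|e_n(t)|<\infty$ for all $t\in K$. It states that some $(\xi_n^M)_n$ is then equivalent to the $c_0$-basis. For weakly null sequences in $C(\omega^{\omega^\zeta})$ they obtain this with $\xi\le\zeta$.

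For countable $K$, Argyros and Kanellopoulos \cite{ak} proved the corresponding statement for general $c_0$-hierarchies. Lopez-Abad and Todorcevic \cite{lt} used barriers to obtain positive block bases which are $C$-equivalent to the $c_0$-basis, with $C$ depending on the sequence.

Beyond $C(K)$, Elton \cite{e} showed that $[e_n]$ contains $c_0$ as soon as $\sum_n|f(e_n)|<\infty$ for all extreme points $f$ of the dual ball. The extreme points may be replaced by any {\em boundary} (see \cite{an}), that is, any subset $B$ of the dual ball such that $\|x\|=\max_{f\in B}|f(x)|$ for all $x$. Fonf \cite{f} proved that polyhedral spaces are $c_0$-saturated. These theorems do not describe the blocks which span $c_0$. The results of \cite{gow} supply such a description when the boundary is weak$^*$ compact.

In Theorem \ref{main} and Corollary \ref{cor} we remove the compactness assumption and find the best constant. Under Elton's condition on an arbitrary boundary, there is $\xi<\omega_1$ such that for every $\e>0$, all infinite subsets $M$ of a suitable set satisfy
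\begin{equation}\label{opt}
(1-\e)\max_n|a_n|\le\Bigl\|\sum_na_n\xi_n^M\Bigr\|\le(1+\e)\bigl(\max_na_n^++\max_na_n^-\bigr)
\end{equation}
for all $(a_n)\in c_{00}$. A transfinite form of the condition is necessary as well as sufficient. The conclusion also holds for weakly null sequences in isomorphically polyhedral spaces, and in spaces with a continuous bump function depending locally on finitely many coordinates (cf. \cite{pwz}). In Theorem \ref{ck} we show that for weakly null sequences in $C(K)$ with $K^{(\omega^{\zeta+1})}=\emptyset$ one can take $\xi=\zeta+1$ in \eqref{opt}, and in general no smaller ordinal.

One may then ask whether $c_0$-saturation alone suffices. Section \ref{S6} gives two negative answers. Theorem \ref{pos} rules out every averaging method with nonnegative coefficients. If the basis is unconditional, then $c_0$-saturation does yield positive blocks equivalent to the $c_0$-basis, but Theorem \ref{unc} shows that normalized averages may fail to find them.

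As in \cite{gow}, we decompose averages into averages of lower order. This is done in Section \ref{S3}. The analysis of Schreier sets in \cite[Section 6]{gow} is then replaced by an argument which uses only completeness and separability.

\section{Preliminaries}\label{S2}
We write $[N]$ for the set of infinite subsets of $N$. Until Section \ref{S6}, $(e_n)$ is a normalized basic sequence and $X$ its closed span. We let $P_k$ be the basis projection onto $X_k=[e_1,\dots,e_k]$, with $P_0=0$, and $b$ a bound for the norms of all interval projections. The range $\ran x$ is the least interval containing $\supp x$, and $x<y$ means $\max\supp x<\min\supp y$.

We recall the hierarchy of \cite[Section 4]{gow}. For each countable limit ordinal $\alpha$ fix a sequence $\alpha(m)$ strictly increasing to $\alpha$. Let $M\in[\N]$ and $m=\min M$. Put $0_1^M=e_m$, and let $[\alpha+1]_1^M$ be the normalization of $\alpha_1^M+\dots+\alpha_m^M$. For limit $\alpha$, let $\alpha_1^M$ be the normalization of
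\[m^{-1}e_m+[\alpha(m)]_1^{M\setminus\{m\}}\]
if $m>1$, and $e_1$ if $m=1$. In all cases $\alpha_{n+1}^M=\alpha_1^L$, where $L$ is obtained from $M$ by deleting the supports of $\alpha_1^M,\dots,\alpha_n^M$.

The vectors $\alpha_1^L$, $L\in[M]$, are the {\em $\alpha$-averages supported by $M$}. The support of $\alpha_1^L$ is an initial segment of $L$, and it determines $\alpha_1^L$ together with every stage of its construction. Hence successive $\alpha$-averages supported by $M$ are always the first terms of $(\alpha_n^L)_n$ for some $L\in[M]$ \cite[Lemma 4.3]{gow}. A finite sum of successive $\alpha$-averages will be called an {\em $\alpha$-sum}.

We use a standard ultrafilter form of Ramsey's theorem (cf. \cite[Chapter 7]{t}). Fix a free ultrafilter $\U$ on $\N$. A property holds for {\em almost all} $M$ if there are sets $A_0\supset A_1\supset\cdots$ in $\U$ such that it holds for each $M=\{m_1<m_2<\cdots\}$ with $m_1\in A_0$ and $m_{i+1}\in A_{m_i}$ for all $i$. Such sets $M$ exist, and their infinite subsets satisfy the same conditions. A property holds for {\em almost all $\alpha$-averages} if $\alpha_1^M$ has it for almost all $M$.

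\begin{Lem}\label{diag}
\begin{enumerate}
\item Suppose that each of the properties $\mathcal P_k$, $k\ge0$, holds for almost all sets. Then for almost all $M$, every $L\in[M]$ has $\mathcal P_k$ for all $k\in M\cup\{0\}$ with $k<\min L$.
\item Any property of $\alpha$-averages either holds for almost all of them or fails for almost all of them.
\end{enumerate}
\end{Lem}
\begin{proof}
If $(A_j^k)_j$ witnesses $\mathcal P_k$, then $A_j=\bigcap_{k\le j}A_j^k$ witnesses (1).

For (2), call a finite set $s$ decided if the truth value of the property at $\alpha_1^{s\cup M}$ is the same for almost all $M$. If $s\cup\{k\}$ is decided for every $k>\max s$, then the values agree on a member of $\U$, and $s$ is decided by (1). So if $\emptyset$ were undecided, some infinite set would have only undecided initial segments. But supports of $\alpha$-averages are decided.
\end{proof}

{\bf Terminology}. By (2), a function $g$ from the $\alpha$-averages to a compact Hausdorff space has a limit, denoted $\lim_{u\sim\alpha}g(u)$. Uses of (1) are called {\em diagonalization}. Only finitely many $\alpha$-averages are supported in $[1,k]$. Thus, when we diagonalize, the property required of an average may depend on the averages which precede it.

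\section{Weights of transfinite averages}\label{S3}
Let $\tau_\alpha\in[0,b]$ be the limit, along the $(\alpha+1)$-averages, of the normalizing factor $\|\sum_{i\le\min M}\alpha_i^M\|^{-1}$. For $\beta\le\alpha<\omega_1$ define the {\em weight} $w(\beta,\alpha)$ by
\[w(\beta,\beta)=1,\qquad w(\beta,\alpha+1)=\tau_\alpha w(\beta,\alpha),\]
and $w(\beta,\alpha)=\lim_{m\to\U}w(\beta,\alpha(m))$ for limit $\alpha>\beta$. Call $\xi$ {\em terminal} if, for every $\e>0$, \eqref{opt} holds for almost all $M$. This section is devoted to the following dichotomy.

\begin{Thm}\label{dich}
Either there is a terminal ordinal, or for every $\beta<\omega_1$ we have $w(\beta,\alpha)=0$ for all sufficiently large $\alpha<\omega_1$.
\end{Thm}

Isomorphic counterparts of this theorem and of the next lemma are Theorem 5.1 and Propositions 5.9 and 6.5 of \cite{gow}. The constant comes from a transfinite version of James's stabilization \cite{j}.

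Let $\beta\le\alpha$. Expand an $\alpha$-average $u$ according to its definition, stopping whenever order $\beta$ is reached. By induction on $\alpha$ and diagonalization, for almost all $u$ no limit stage jumps below $\beta$. We then have
\begin{equation}\label{dec}
u=\sum_{i=1}^pc_iv_i+\sum_{n\in E}d_ne_n,\qquad 0<c_i\le b,\quad 0<d_n\le 2b/n.
\end{equation}
Here $v_1<\dots<v_p$ are $\beta$-averages, called the {\em $\beta$-pieces} of $u$, and the terms $d_ne_n$ come from limit stages. The terms of \eqref{dec} are successive in a suitable order. The bounds hold because each multiple of an average met in the expansion is an interval projection of $u$, and normalizing factors at limit stages are at most $2$. By diagonalization, $\lim_{u\sim\alpha}\sum_nd_n=0$.

\begin{Lem}\label{weight}
Let $w=w(\beta,\alpha)$. Then $\lim_{u\sim\alpha}\max_i|c_i-w|=0$, and so $w\le b$. If $w>0$, then $\lim_{u\sim\alpha}\|u-w\sum_iv_i\|=0$. Moreover,
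\begin{equation}\label{mult}
w(\beta,\gamma)=w(\beta,\alpha)w(\alpha,\gamma)\qquad(\beta\le\alpha\le\gamma).
\end{equation}
\end{Lem}
\begin{proof}
We prove the two limit relations by induction on $\alpha$, the case $\alpha=\beta$ being trivial. Assume them for $\alpha$, let $\e>0$, and write $u=[\alpha+1]_1^M=t\sum_{j\le m}\alpha_j^M$. For almost all $M$, the coefficients of the pieces of every $\alpha_j^M$ are within $\e$ of $w$. Since $t\to\tau_\alpha$, the first relation follows for $\alpha+1$. If $\tau_\alpha w>0$, we may also require that $\alpha_j^M$ be within $\e2^{-j}$ of $w$ times the sum of its pieces. Then $\|u-tw\sum_iv_i\|\le b\e$, and the second relation follows because $t/\tau_\alpha\to1$.

If $\alpha$ is a limit ordinal, diagonalization shows that for almost all $M$, with $m=\min M$, the vector $[\alpha(m)]_1^{M\setminus\{m\}}$ satisfies the relations for $w(\beta,\alpha(m))$ up to $\e$. These weights tend to $w$, the term $e_m/m$ tends to $0$, and the normalizing factor tends to $1$. This completes the induction.

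Identity \eqref{mult} follows from the definition by induction on $\gamma$.
\end{proof}

\begin{Lem}\label{mazur}
Suppose that $\lim_{v\sim\beta}f(v)=0$ for all $f\in X^*$, and let $\e>0$. Then for almost all $M$ the sequence $(\beta_n^M)_n$ has basis constant at most $1+\e$ and satisfies the lower estimate in \eqref{opt}. If, in addition, for every $\e>0$ and almost all $M$ the $\beta$-sums supported by $M$ have norm at most $1+\e$, then $\beta$ is terminal.
\end{Lem}
\begin{proof}
For each $k$ and $\delta>0$, finitely many functionals almost norm $X_k$. So almost all $v$ satisfy $\|x\|\le(1+\delta)\|x+av\|$ for all $x\in X_k$ and $a\in\mathbb R$. Diagonalization gives the basis constant.

Choose norm-one functionals $f_v$ with $f_v(v)=1$, and let $f$ be their weak$^*$ limit. For almost all $M$, the vectors $v_j=\beta_j^M$ satisfy
\[|f(v_j)|+\sum_{i<j}\bigl(|f_{v_i}(v_j)|+|(f_{v_j}-f)(v_i)|\bigr)<\e2^{-j}\qquad(j\in\N).\]
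Hence $\sum_{i\ne j}|f_{v_j}(v_i)|\le\e$ for all $j$, which gives the lower estimate. The last assertion follows by convexity, applied separately to $(a_n^+)$ and $(a_n^-)$.
\end{proof}

{\bf Notation}. Given $\beta<\omega_1$ and $C>0$, put $D_0=\{x\in X:\|x\|\le C\}$,
\[D_{\eta+1}=\{x\in D_\eta:\ x+v\in D_\eta\text{ for almost all $\beta$-averages }v\},\]
and take intersections at limit ordinals.

\begin{Lem}\label{rank}
Suppose that the $\beta$-pieces of almost all $(\beta+\gamma)$-averages satisfy $\max_j\|v_1+\dots+v_j\|\le C$. Then $0\in D_{\omega^\gamma}$. If this hypothesis holds for uncountably many $\gamma$, then for almost all $M$ every $\beta$-sum supported by $M$ has norm at most $C$.
\end{Lem}
\begin{proof}
Let the rank $\rho(x)$ be the least countable $\eta$ with $x\notin D_\eta$, when there is one. It is never a limit ordinal. If $\rho(x)>0$, then $\rho(x+v)<\rho(x)$ for almost all $v$.

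We claim that if $\rho(x)\le\eta+\omega^\gamma$, then for almost all $(\beta+\gamma)$-averages the walk $x,\,x+v_1,\,\dots,\,x+v_1+\dots+v_p$ either contains a point outside $D_0$ or ends at a point of rank at most $\eta$. This is clear for $\gamma=0$.

If $\gamma=\delta+1$, then $\rho(x)\le\eta+\omega^\delta n$ for some $n$. Almost all $(\beta+\gamma)$-averages have at least $n$ summands of order $\beta+\delta$. Diagonalizing, we apply the inductive hypothesis to the first $n$ of them in turn, and require that each later step taken from $D_0$ lower the rank.

If $\gamma$ is a limit ordinal, then for large $m$ we have $(\beta+\gamma)(m)=\beta+\gamma_m$ with $\rho(x)\le\eta+\omega^{\gamma_m}$, and we diagonalize over $m$. This proves the claim. The first assertion is the case $x=0$, $\eta=0$.

Under the second hypothesis, $0\in D=\bigcap_{\eta<\omega_1}D_\eta$. Let $x\in D$. As there are only countably many $\beta$-averages $v$, there is $\eta<\omega_1$ such that $x+v\in D_\eta$ implies $x+v\in D$. Since $x\in D_{\eta+1}$, we get $x+v\in D$ for almost all $v$. Diagonalization finishes the proof.
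\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Assume that the second alternative fails. By \eqref{mult} there is $\beta_0$ with $w(\beta,\alpha)>0$ whenever $\beta_0\le\beta\le\alpha$. Fix $\beta\ge\beta_0$ and choose $c>0$ such that $w(\beta,\alpha)\ge c$ for uncountably many $\alpha$. By Lemma \ref{weight}, Lemma \ref{rank} applies with $C=2b/c$. Thus the $\beta$-sums supported by almost any $M$ are bounded. This forces $\lim_{v\sim\beta}f(v)=0$ for all $f\in X^*$, and Lemma \ref{mazur} gives $\tau_\beta\le1$.

It follows that $w(\beta,\alpha)\le1$ for $\beta_0\le\beta\le\alpha$. Hence $\alpha\mapsto w(\beta_0,\alpha)$ is a positive non-increasing function on $[\beta_0,\omega_1)$, and so it is constant from some $\xi$ on. By \eqref{mult}, $w(\xi,\alpha)=1$ for all $\alpha\ge\xi$. Lemmas \ref{weight} and \ref{mazur} now show that Lemma \ref{rank} applies to $\beta=\xi$, every $\gamma$ and every $C>1$. By Lemma \ref{mazur}, $\xi$ is terminal.
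\end{proof}

\section{Boundaries and averages equivalent to the $c_0$-basis}\label{S4}
Our main result is the following.

\begin{Thm}\label{main}
For a normalized basis $(e_n)$ of a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item There are $\beta<\omega_1$, $N\in[\N]$ and a boundary $B$ for an equivalent norm on $X$, such that $\sum_n|f(\beta_n^M)|<\infty$ for all $f\in B$ and $M\in[N]$.
\item There are $\xi<\omega_1$ and $N\in[\N]$ such that $(\xi_n^M)_n$ is equivalent to the $c_0$-basis for all $M\in[N]$.
\item There is $\xi<\omega_1$ such that for each $\e>0$ there is $N\in[\N]$ with \eqref{opt} valid for all $M\in[N]$.
\end{enumerate}
\end{Thm}

A {\em bump} on a Banach space $Z$ is a nonzero real function with bounded support. A continuous function on $Z$ {\em depends locally on finitely many coordinates} if near each point it has the form $G(f_1(\cdot),\dots,f_r(\cdot))$, with $f_i\in Z^*$ and $G$ continuous on $\mathbb R^r$.

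\begin{Cor}\label{cor}
A normalized basic sequence $(e_n)$ in a Banach space $Z$ satisfies {\rm(3)} in each of the following cases.
\begin{enumerate}
\item[(a)] $\sum_n|f(e_n)|<\infty$ for all $f$ in some boundary of $Z$, for instance for all extreme points of the dual ball.
\item[(b)] $(e_n)$ is weakly null and $Z$ is isomorphically polyhedral.
\item[(c)] $(e_n)$ is weakly null and $Z$ has a continuous bump which depends locally on finitely many coordinates.
\end{enumerate}
\end{Cor}

\begin{remark}
Theorem 6.1 and Corollary 6.3 of \cite{gow} follow from Theorem \ref{main} with $\beta=0$ and $B$ the set of point evaluations. Estimate \eqref{opt} is sharp. Indeed, under the equivalent norm $\max a_n^++\max a_n^-$ on $c_0$, every normalized positive block basis is isometrically equivalent to the basis itself. Its constant of equivalence with the usual $c_0$-basis is exactly $2$.
\end{remark}

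\begin{Def}
A function $\Phi:X\to\mathbb R$ is flat at $x$ if there are $\beta<\omega_1$ and $\delta>0$ such that
\[\lim_{v\sim\beta}\ \sup\{|\Phi(y+tv)-\Phi(y)|:\ \|y-x\|\le\delta,\ 0\le t\le\delta\}=0.\]
\end{Def}

\begin{Prop}\label{flat}
Suppose that $\Phi:X\to\mathbb R$ is continuous, is flat at every point and vanishes on the unit sphere, while $\Phi(0)\ne0$. Then there is a terminal ordinal.
\end{Prop}

We first deduce the theorem and its corollary from this proposition.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (2), and (2) implies (1) with $B$ the dual ball. Assume (1), denote the equivalent norm by $\|\cdot\|'$, and take $\U$ containing $N$. It suffices to find a terminal ordinal. By Theorem \ref{dich} we may assume that $w(\beta,\gamma)=0$ for some $\gamma$. Put
\[B_j=\Bigl\{f\in B:\ \sum_n|f(\beta_n^M)|\le j\text{ for all }M\in[N]\text{ with }\min M\ge j\Bigr\}.\]
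These sets increase to $B$. Indeed, if $f\in B$ were in none of them, there would be finite sequences of successive $\beta$-averages $v_i$, supported by arbitrarily far tails of $N$, with $\sum_i|f(v_i)|>1$. Concatenating them would contradict (1).

Let $q_j(x)=\sup_{f\in B_j}|f(x)|$, with $\sup\emptyset=0$. For almost all $\gamma$-averages $u$, \eqref{dec} gives $q_j(u)\le j\max_ic_i+\sum_nd_n\|e_n\|'$. Hence
\begin{equation}\label{qj}
\lim_{u\sim\gamma}q_j(u)=0\qquad(j\in\N).
\end{equation}
We use a renorming familiar from polyhedral theory (see \cite{f}, \cite{an}):
\[\tn{x}=\sup_j(1+1/j)q_j(x).\]
Let $x\ne0$. Since $B$ is a boundary, $\|x\|'<\tn{x}\le2\|x\|'$. So there is $J$ such that $(1+1/J)\|y\|'<\tn{y}$ for all $y$ near $x$. For those $y$ we have $\tn{y}=\max_{j\le J}(1+1/j)q_j(y)$. By \eqref{qj}, $\tn{\cdot}$ is flat at $x$.

Choose a Lipschitz function $g$ which equals $1$ near $0$ and vanishes on $[\inf_{\|u\|=1}\tn{u},\infty)$. Proposition \ref{flat} applies to $\Phi(x)=g(\tn{x})$.
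\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A boundary of $Z$ restricts to a boundary of $X=[e_n]$, so (a) gives (1) with $\beta=0$.

By Fonf's theorem (\cite{f}; see also \cite[Theorem 2.1]{an}), a separable isomorphically polyhedral space has an equivalent norm with a countable boundary. In case (b), a diagonal choice of $N$ therefore gives (1) with $\beta=0$.

In case (c), translate and dilate the bump so that it is nonzero at $0$ and vanishes on the unit sphere. Its restriction to $X$ is flat everywhere, with $\beta=0$, because each $G$ is uniformly continuous on bounded sets. Apply Proposition \ref{flat}.
\end{proof}

For the proof of Proposition \ref{flat} we need one lemma. Fix a continuous $\Phi$, and write $B(x,r)$ for open balls. For a bounded set $V\subset X$, an average $u$ and $k\ge0$, let $o_k(V,u)$ be the supremum of $|\Phi(y+tu)-\Phi(y)|$ over all $y\in X_k$ and $t\ge0$ such that
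\begin{equation}\label{path}
y+tP_nu\in V\quad\text{for all }n\ge0.
\end{equation}
Call $V$ {\em $\alpha$-good} if $\lim_{u\sim\alpha}o_k(V,u)=0$ for every $k$. This property passes to subsets.

\begin{Lem}\label{glue}
Let $V$ be bounded and $\delta>0$. If $B(x,2\delta)$ is $\beta$-good for every $x\in V$, and $w(\beta,\alpha)=0$, then $V$ is $\alpha$-good.
\end{Lem}
\begin{proof}
Fix $k$ and $\e>0$, and let $R$ be the diameter of $V$. Each $V\cap X_l$ is relatively compact, so it is covered by balls $B(x,\delta)$ with $x$ in a finite set $F_l\subset V$. For almost all $M$ we have $\min M>k$, the decomposition \eqref{dec} of $u=\alpha_1^M$ satisfies $Rb\max_ic_i<\delta$, and for all $l\in M\cup\{k\}$:
\begin{enumerate}
\item[(i)] $o_l(B(x,2\delta),v)<\e2^{-l}$ for every $x\in F_l$ and every $\beta$-average $v$ supported by $M\cap(l,\infty)$;
\item[(ii)] $|\Phi(z+se_n)-\Phi(z)|<\e2^{-l}$ whenever $z\in V\cap X_l$, $l<n\in M$ and $|s|\le2bR/n$.
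\end{enumerate}
Both conditions come from diagonalization. For (ii) we use the continuity of $\Phi$ at the points of the compact set $\overline{V\cap X_l}$.

Let $y\in X_k$ and $t\ge0$ satisfy \eqref{path}. Then $t\le R$. Pass from $y$ to $y+tu$ by adding $t$ times the terms of \eqref{dec}, from left to right. Each step starts at a point $z\in V\cap X_l$, where $l=k$ for the first step, and afterwards $l$ is the largest index added so far.

If the step is $tc_iv_i$, then all the points $z+tc_iP_nv_i$ lie within $\delta$ of $z$, hence in a single ball $B(x,2\delta)$ with $x\in F_l$, and (i) applies. Otherwise (ii) applies. In both cases $\Phi$ changes by less than $\e2^{-l}$. Different steps have different values of $l$, so $o_k(V,u)\le2\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Suppose there is no terminal ordinal, so that the second alternative of Theorem \ref{dich} holds. Call a set {\em good} if it is $\alpha$-good for all sufficiently large $\alpha<\omega_1$. We make two observations.

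First, every point $x$ has a good neighborhood. If $\beta$ and $\delta$ witness flatness at $x$, then $B(x,\delta/2)$ is $\beta$-good, and $B(x,\delta/4)$ is good by Lemma \ref{glue}.

Second, if $V$ is bounded, $r>0$, and $B(x,r)$ is good for all $x\in V$, then $V$ is good. Indeed, there is one $\beta$ such that $B(x,r)$ is $\beta$-good for all $x$ in a countable dense subset of $V$. Then $B(x,r/2)$ is $\beta$-good for all $x\in V$, and Lemma \ref{glue} applies.

We now argue as in the study of locally fine uniformities \cite{gi}. If a ball $B(x_0,r)$ were not good, the second observation would give points $x_{j+1}\in B(x_j,2^{-j}r)$ such that no $B(x_j,2^{-j}r)$ is good. The sequence $(x_j)$ converges, and its limit has no good neighborhood. This contradicts the first observation.

Thus $B(0,b+1)$ is $\alpha$-good for some $\alpha$. Taking $y=0$ and $t=1$ in \eqref{path}, we obtain $\Phi(0)=\lim_{u\sim\alpha}\Phi(u)=0$, a contradiction.
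\end{proof}

\section{The order of the averages in $C(K)$}\label{S5}
Here $K^{(\eta)}$ is the $\eta$-th Cantor--Bendixson derivative of $K$, and $\|x\|_L=\sup_{t\in L}|x(t)|$ for $L\subset K$.

\begin{Thm}\label{ck}
Let $\zeta<\omega_1$ and let $K$ be a compact metric space with $K^{(\omega^{\zeta+1})}=\emptyset$. Every normalized weakly null basic sequence in $C(K)$ satisfies Theorem \ref{main}(3) with $\xi=\zeta+1$. For every $\zeta$ there are such a space and such a sequence for which no $\xi\le\zeta$ has this property.
\end{Thm}

Fix the sequence $(e_n)$. For $f\in X^*$ and $\e>0$, almost all $M$ satisfy $\sum_{n\in M}|f(e_n)|<\e$. Hence the first hypothesis of Lemma \ref{mazur} holds for every $\beta$. We shall prove the following statement for all $\alpha<\omega_1$.

\smallskip
$(H_\alpha)$ {\em If $L\subset K$ is closed, $L^{(\omega^\alpha)}=\emptyset$ and $\e>0$, then for almost all $M$ every $\alpha$-sum $s$ supported by $M$ has $\|s\|_L\le1+\e$.}

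\begin{Lem}\label{ck1}
Assume $(H_\gamma)$. If $L\subset K$ is closed and $L^{(\omega^\gamma k)}=\emptyset$ for an integer $k\ge0$, then for almost all $M$ we have $\sum_i|\gamma_i^M(t)|\le5k$ for all $t\in L$.
\end{Lem}
\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. The set $L'=L^{(\omega^\gamma(k-1))}$ has empty $\omega^\gamma$-th derivative. By $(H_\gamma)$, for almost all $M$ we have $\sum_i|\gamma_i^M|\le3$ on $L'$. The closed sets
\[L_n=\Bigl\{t\in L:\sum_{i\le n}|\gamma_i^M(t)|\ge4\Bigr\}\]
then miss $L'$, so $L_n^{(\omega^\gamma(k-1))}=\emptyset$. By the inductive hypothesis and diagonalization, we may assume that $\sum_{i>n}|\gamma_i^M|\le5(k-1)$ on $L_n$, for all $n$. Given $t\in L$, use the least $n$ with $t\in L_n$, if there is one.
\end{proof}

\begin{Lem}\label{ck2}
Suppose that $\lim_{v\sim\beta}\|v\|_{L'}=0$ for all closed $L'\subset K$ with empty $\omega^\beta$-th derivative. Define the sets $D_\eta$ using $\beta$ and $C$. Let $x\in D_\eta$, let $L$ be closed with $L^{(\omega^\beta\eta)}=\emptyset$, and let $\e>0$. Then for almost all $M$ every $\beta$-sum $s$ supported by $M$ has $\|x+s\|_L\le C+\e$.
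\end{Lem}
\begin{proof}
We use induction on $\eta$. The case $\eta=0$ is vacuous, and the limit case reduces to a smaller ordinal by compactness. To pass from $\eta$ to $\eta+1$, put $L'=L^{(\omega^\beta\eta)}$. For almost all $M$, the vectors $v_i=\beta_i^M$ satisfy $\|v_i\|_{L'}<\e2^{-i}$ and $x+v_i\in D_\eta$. The closed sets $L_i=\{t\in L:|v_i(t)|\ge\e2^{-i}\}$ miss $L'$. By the inductive hypothesis and diagonalization, we may assume that
\[\|x+v_i+v_{i+1}+\dots+v_n\|_{L_i}\le C+\e\qquad(i\le n).\]
Given $t\in L$ and $n$, use the least $i\le n$ with $t\in L_i$, or the bound $\|x\|\le C$ if there is none. We get $|(x+v_1+\dots+v_n)(t)|\le C+2\e$. For almost all $M$ this holds for every infinite subset of $M$ as well, which is what was required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ck}]
Assume $(H_\gamma)$ for all $\gamma<\alpha$. Let $\beta\le\alpha$ be least with $w=w(\beta,\alpha)>0$. By \eqref{mult}, $w(\gamma,\beta)=0$ for all $\gamma<\beta$.

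We check the hypothesis of Lemma \ref{ck2}. If $\beta=0$, then $L'$ is finite and weak nullity suffices. If $\beta>0$, compactness gives $\gamma<\beta$ and $k$ such that $L'$ has empty $(\omega^\gamma k)$-th derivative. Decomposing $\beta$-averages into $\gamma$-pieces and using Lemmas \ref{ck1} and \ref{weight}, we get $\|v\|_{L'}\le5k\max_ic_i+\sum_nd_n\to0$.

Write $\alpha=\beta+\delta$ and let $C=(1+\e)/w$. Lemmas \ref{weight}, \ref{mazur} and \ref{rank} give $0\in D_{\omega^\delta}$. Let $L$ be as in $(H_\alpha)$. Since $\omega^\beta\omega^\delta=\omega^\alpha$, Lemma \ref{ck2} shows that for almost all $M$ the $\beta$-sums supported by $M$ are bounded by $C+\e$ on $L$. By Lemma \ref{weight} and diagonalization, each $\alpha$-sum $s$ supported by $M$ is within $\e$ of $w$ times such a $\beta$-sum. Thus $\|s\|_L\le1+(b+2)\e$, and $(H_\alpha)$ follows. By $(H_{\zeta+1})$ and Lemma \ref{mazur}, $\zeta+1$ is terminal.

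For the last assertion, let $S_\zeta$ be the Schreier family of order $\zeta$, and let $K$ consist of the unions of at most two successive members of $S_\zeta$. This family is compact and hereditary, with $K^{(\omega^\zeta2)}=\{\emptyset\}$ \cite[Section 2]{gow}. The functions $e_n(F)=\chi_F(n)$ form a normalized weakly null basic sequence in $C(K)$. The norm of a positive vector whose support belongs to $K$ is the sum of its coefficients. If $\xi\le\zeta$, then $\supp\xi_n^M\in S_\zeta$ for large $n$ \cite[Remark 4.1 and Lemma 5.6]{gow}. Hence $\|\xi_n^M+\xi_{n+1}^M\|=2$, and \eqref{opt} fails for every $M$ and every $\e<1$.
\end{proof}

\section{Weakly null sequences in $c_0$-saturated spaces}\label{S6}
We now show that polyhedrality cannot be weakened to $c_0$-saturation in Corollary \ref{cor}.

\begin{Thm}\label{pos}
There is a $c_0$-saturated Banach space with a normalized weakly null basis, such that no sequence of vectors with nonnegative coefficients is equivalent to the $c_0$-basis.
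\end{Thm}

\begin{Thm}\label{unc}
There is a $c_0$-saturated Banach space with a normalized, shrinking, $1$-unconditional basis, such that $\|\sum_na_nu_n\|\ge(\sum_na_n^2)^{1/2}$ for all $(a_n)\in c_{00}$ and all successive averages $(u_n)$, of arbitrary orders.
\end{Thm}

From now on $(e_n)$ is the unit vector basis of $c_{00}$, block subspaces are taken in $c_{00}$, and $Ex$ is the restriction of $x$ to $E$. Both spaces are diagonal subspaces of $c_0$-sums, in the spirit of \cite{dfjp} and \cite{af}. We use the following standard fact.

\begin{Lem}\label{sat}
Let $p_0$ be a norm and $p_1,p_2,\dots$ seminorms on $c_{00}$, for which the interval projections are contractive. Suppose that each $p_j$ is dominated by a multiple of $p_0$, and that $p_j(x)\to0$ for each $x$. Put $\|x\|=\sup_{j\ge0}p_j(x)$. If $\|x\|/p_0(x)$ is unbounded on every block subspace, then the completion of $(c_{00},\|\cdot\|)$ is $c_0$-saturated.
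\end{Lem}
\begin{proof}
In any block subspace we can choose normalized $y_1<y_2<\cdots$, together with integers $0=j_0<j_1<\cdots$, so that $p_j(y_k)<2^{-k}$ unless $j_{k-1}<j\le j_k$. Then $\max|a_k|\le\|\sum a_ky_k\|\le2\max|a_k|$.
\end{proof}

\subsection*{A space with no positive copy of the $c_0$-basis}
We carry out the construction of Gowers and Maurey \cite{gm}, which builds on \cite{mr} and \cite{s}, in the mixed Tsirelson form of \cite{ad}. The difference is that only positive functionals are admitted. Put
\[n_0=2,\qquad m_j=n_{j-1}^2,\qquad n_j=m_j^2(4n_{j-1})^{m_j+1}\qquad(j\ge1).\]
Let $\sigma$ assign, injectively, an even integer greater than $j$ to each tuple $(j,f_1,\dots,f_k)$, where $j$ is odd, $k\ge0$, and the $f_i\in c_{00}$ have rational coordinates.

Let $W$ and $W_j$, $j\ge1$, be the smallest sets with the following properties. The set $W$ contains $0$, every $e_n^*$ and every $W_j$. The set $W_j$ contains $m_j^{-1}E(f_1+\dots+f_d)$ whenever $E$ is an interval, $d\le n_j$, the functionals $f_1<\dots<f_d$ are nonzero members of $W$, and, if $j$ is odd,
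\[f_k\in W_{\sigma(j,f_1,\dots,f_{k-1})}\quad\text{for all }k\le d.\]
These sets are closed under restriction to intervals, and members of $W_j$ have coordinates in $[0,1/m_j]$. Put $\|x\|_0=\sup_{f\in W}|f(x)|$. Norming each $x_k$ by a member of $W$ supported in its range, and retaining the values of one sign, we obtain
\begin{equation}\label{low}
\Bigl\|\sum_{k\le d}x_k\Bigr\|_0\ge\frac1{2m_j}\sum_{k\le d}\|x_k\|_0\qquad(x_1<\dots<x_d,\ d\le n_j,\ j\text{ even}).
\end{equation}
We abbreviate $\sum_{k\in I}x_k$ to $x_I$.

\begin{Lem}\label{basic}
Let $x_1<\dots<x_{n_j}$ satisfy $\|x_k\|_0\le C$, let $x$ be their sum, and let $m_j^{-2}\le\theta\le1$. Suppose that $|g(x_I)|\le C(3+\theta|I|)$ for all intervals $I$ and all $g\in W_i$, $i\ge j$. Then $\|x\|_0\le2C\theta n_j$, and $|g(x)|\le2C\theta n_j/m_i$ for $g\in W_i$, $i<j$.
\end{Lem}
\begin{proof}
Put $n=n_{j-1}$ and $\theta_s=\max\{\theta,2^{-s}\}$. We show by induction on $s$ that $\|x_I\|_0\le C((4n)^s+\theta_s|I|)$ for all intervals $I$. This is trivial for $s=0$.

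In the inductive step only $g\in W_i$ with $i<j$ need be considered. Write $g=m_i^{-1}\sum_rg_r$, with at most $n$ successive $g_r\in W$. The sets $I_r=\{k\in I:\ran x_k\subset\ran g_r\}$ are disjoint intervals, and $g_r(x_k)\ne0$ for at most two $k\in I\setminus I_r$. Hence
\[|g(x_I)|\le\frac C{m_i}\bigl(2n+n(4n)^s+\theta_s|I|\bigr)\le\frac C{m_i}\bigl((4n)^{s+1}+\theta_s|I|\bigr).\]
As $\theta_s/m_i\le\theta_{s+1}$, the induction is complete. For $s=m_j$ we have $\theta_s=\theta$ and $(4n)^{s+1}\le\theta n_j$, which gives both assertions.
\end{proof}

\begin{Lem}\label{pair}
For every block subspace $Y$ and even $j$ there are $x\in Y$ and $f\in W_j$ with $\ran f\subset\ran x$, $f(x)=1$, $\|x\|_0\le8$, and $|g(x)|\le8/m_{\min\{i,j\}}$ for all $g\in W_i$, $i\ne j$.
\end{Lem}
\begin{proof}
For every $l$, each tail of $Y$ contains a vector $y$ with $\|y\|_0>1/2$ which is the arithmetic mean of $l$ successive vectors of norm at most $1$. Otherwise, sums of $l^s$ successive unit vectors of that tail would have norm at most $(l/2)^s$. This contradicts \eqref{low} for an even $i$ with $n_{i-1}\ge l$ and $s=m_i$.

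For such $y$ and $g\in W_i$ with $n_i\le l$, counting pairs of intersecting ranges gives $|g(y)|\le(l+n_i)/(lm_i)\le2/m_i$. For every $i$ we also have $|g(y)|\le\|y\|_{\ell_1}/m_i$. So we can choose such vectors $y_1<\dots<y_{n_j}$, and integers $1=i_1<i_2<\cdots$, so that for $g\in W_i$ we have $|g(y_k)|\le2/m_i$ if $i<i_k$, and $|g(y_k)|\le2^{-k}$ if $i\ge i_{k+1}$. Thus
\[|g(y_I)|\le2+2|I|/m_i\qquad(g\in W_i).\]
Let $z=\sum_ky_k$. Lemma \ref{basic}, with $C=1$ and $\theta=2/m_j$, gives $\|z\|_0\le4n_j/m_j$, and $|g(z)|\le4n_j/(m_jm_i)$ for $i<j$. For $i>j$ the last display gives $|g(z)|\le3\le4n_j/m_j^2$.

We may choose the signs of the $y_k$ so that $h_k(y_k)>1/2$ for some $h_k\in W$ with $\ran h_k\subset\ran y_k$. Then $f=m_j^{-1}\sum_kh_k$ satisfies $f(z)>n_j/(2m_j)$. Put $x=z/f(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $p_0=\|\cdot\|_0$ and
\[p_j(x)=m_j^{-1/2}\sup\Bigl\{\sum_{k\le n_j}|f(E_kx)|:\ f\in W,\ E_1<\dots<E_{n_j}\text{ intervals}\Bigr\}.\]
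Then $p_j\le n_jp_0$ and $p_j(x)\le m_j^{-1/2}\|x\|_{\ell_1}$. Define $\|\cdot\|$ as in Lemma \ref{sat}.

Since the members of $W$ are positive, $\|x\|=\|x\|_0$ for $x\ge0$. Thus the basis is normalized. By Lemma \ref{basic} with $C=1$ and $\theta=1/m_j$, the mean of any $n_j$ distinct basis vectors has norm at most $2/m_j$. So the basis is weakly null. By \eqref{low}, every seminormalized positive block basis has unbounded partial sums. A sequence of positive vectors equivalent to the $c_0$-basis would be weakly null, and a subsequence would be equivalent to a positive block basis. Hence there is no such sequence.

It remains to check the last hypothesis of Lemma \ref{sat}. Let $Y$ be a block subspace and let $j$ be odd. Choose recursively $x_1<\dots<x_{n_j}$ in $Y$ and functionals $f_k$, applying Lemma \ref{pair} with the index $j_k=\sigma(j,f_1,\dots,f_{k-1})$. The $j_k$ are distinct and greater than $j$. Put $z_k=(-1)^kx_k$, and let $I$ be an interval.

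If $g\in W_i$ with $i>j$, then $|g(z_k)|\le8/n_j^2$ unless $j_k=i$. So $|g(z_I)|\le16$.

Now let $g=m_j^{-1}E(g_1+\dots+g_d)\in W_j$. Let $t$ be least with $g_t\ne f_t$, and put $t=d+1$ if there is no such index. The sum $\sum_{r<t}Eg_r(z_I)$ consists of consecutive terms $(-1)^r$ and at most two end terms bounded by $8$. Its modulus is therefore at most $17$. For $r\ge t$, the injectivity of $\sigma$ shows that $\sigma(j,g_1,\dots,g_{r-1})=j_k$ is possible only if $r=k=t$. Hence
\[\sum_{r\ge t}|Eg_r(z_I)|\le8+n_j^2\cdot8/n_j^2=16,\]
and $|g(z_I)|\le33/m_j<16$.

Lemma \ref{basic}, with $C=8$ and $\theta=m_j^{-2}$, shows that $z=\sum_kz_k$ has $\|z\|_0\le16n_j/m_j^2$. On the other hand, the functional $m_j^{-1}\sum_kf_k\in W_j$ and the intervals $E_k=\ran x_k$ give $p_j(z)\ge n_j/m_j^{3/2}$. So $\|z\|/\|z\|_0\ge m_j^{1/2}/16$, and $j$ can be arbitrarily large.
\end{proof}

\subsection*{A space whose averages are those of $\ell_2$}
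Let $\mathcal A$ be the set of averages, of all countable orders, of the unit vector basis of $\ell_2$. For $y\in c_{00}$ put $q(y)=\sup_{u\in\mathcal A}\langle u,|y|\rangle$.

\begin{Prop}\label{thin}
The infimum of $q(y)/\|y\|_2$ over the nonzero vectors of any block subspace is $0$.
\end{Prop}

Granting this for the moment, we give the

\begin{proof}[Proof of Theorem \ref{unc}]
Let $p_0=\|\cdot\|_2$ and
\[p_j(x)=2^j\sup\{\langle|x|,|y|\rangle:\ y\in c_{00},\ \|y\|_2\le1,\ q(y)\le4^{-j}\}.\]
Then $p_j\le2^jp_0$, and $p_j(u)\le2^{-j}$ for all $u\in\mathcal A$, in particular for $u=e_n$. By Proposition \ref{thin}, every block subspace contains $y$ with $\|y\|_2=1$ and $p_j(y)=2^j$. Lemma \ref{sat} yields a $c_0$-saturated space. Its basis is $1$-unconditional, and it is shrinking because the space does not contain $\ell_1$.

We have $\|u\|=1$ for all $u\in\mathcal A$. By induction on the order, the averages for the new norm are therefore the same as those for $\ell_2$. The required estimate follows from $\|\cdot\|\ge\|\cdot\|_2$.
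\end{proof}

{\bf Terminology}. We disregard $e_1$, the only average whose support contains $1$. The {\em core} of an average is obtained by omitting the extra terms at limit stages. Precisely, let $m=\min M\ge2$. The core of $0_1^M$ is $e_m$. The core of $[\alpha+1]_1^M$ is $m^{-1/2}$ times the sum of the cores of $\alpha_1^M,\dots,\alpha_m^M$. For limit $\alpha$, the core of $\alpha_1^M$ is that of $[\alpha(m)]_1^{M\setminus\{m\}}$. Cores are nonnegative unit vectors of $\ell_2$. By induction, an average $u$ with core $\tilde u$ satisfies, coordinatewise,
\begin{equation}\label{core}
u\le\tilde u+h,\qquad h=(1/n)_n\in\ell_2.
\end{equation}

The cores of $p$ successive averages, of any orders, form a {\em chain} of length $p$. A core which is not a basis vector is $m^{-1/2}$ times the sum of a chain of length $m\ge2$. We call $m$ its {\em size}, and the members of this chain its {\em children}. The support of the corresponding average contains $m$ and reaches at least $2m-1$. Consequently, the size of a member of a chain exceeds all indices in the supports of the earlier members, and is at least twice the size of any earlier member.

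\begin{Lem}\label{orth}
If $U$ and $V$ are the sums of chains of lengths $p\le r$, then
\[\langle U,V\rangle\le35p^{1/4}r^{1/2}+70p^{3/4}r^{1/4}.\]
\end{Lem}
\begin{proof}
Put $A=35$. We use induction on $|\supp U|+|\supp V|$. If $p\le A^4$, the bound $\sqrt{pr}$ suffices, so let $p>A^4$.

Write $U=\sum_{i\le p}u_i$. Let $V_i$ be the sum of those members of the second chain whose ranges lie in $\ran u_i$, and let $r_i$ be their number. Then $\sum_ir_i\le r$ and $\langle u_i,V\rangle\le2+\langle u_i,V_i\rangle$. If $u_i$ is a basis vector, then $\langle u_i,V\rangle\le1$. If $u_i$ has size $s_i$, the inductive hypothesis for $\sqrt{s_i}\,u_i$ and $V_i$ gives
\[\langle u_i,V_i\rangle\le\begin{cases}Ar_i^{1/4}+2Ar_i^{3/4}s_i^{-1/4},&r_i\le s_i,\\ As_i^{-1/4}r_i^{1/2}+2As_i^{1/4}r_i^{1/4},&s_i\le r_i.\end{cases}\]
In both cases
\[\langle u_i,V_i\rangle\le Ar_i^{1/4}+A\sqrt r\,\bigl(s_i^{-1/4}+2\min\{s_i/r,\,r/s_i\}^{1/4}\bigr).\]
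The sizes at least double at each step, and $\sum_{l\ge0}2^{-l/4}<7$. So the expressions in parentheses add up to at most $7+28=35$. Also $\sum_ir_i^{1/4}\le p^{3/4}r^{1/4}$. Therefore
\[\langle U,V\rangle\le(2+A)p^{3/4}r^{1/4}+35A\sqrt r,\]
and the lemma follows since $35<p^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Let $(y_k)$ be a normalized block basis in $\ell_2$. As $q$ depends only on moduli, we may assume that $y_k\ge0$. Let $\nu_k(p)\in[0,1]$ be the supremum of $p^{-1/2}\langle U,y_k\rangle$ over sums $U$ of chains of length $p$. For fixed $k$ we have $\nu_k(p)\le p^{-1/2}\|y_k\|_{\ell_1}\to0$. Passing to a subsequence, assume that $\nu(p)=\lim_k\nu_k(p)$ exists for every $p$.

We claim that $\nu(p)\to0$. Otherwise $\nu(p)>\delta>0$ for infinitely many $p$. Given $l$, take $l$ such values, large and with large ratios. For large $k$, Lemma \ref{orth} then provides unit vectors $z_1,\dots,z_l$ with $\langle z_i,y_k\rangle>\delta$ and $\langle z_i,z_{i'}\rangle\le1/l$ for $i\ne i'$. So $l\delta\le\|\sum_iz_i\|_2\le\sqrt{2l}$, which is false for large $l$.

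Fix $\e>0$, and $P$ with $\nu(p)<\e$ for $p\ge P$. Let $n\ge2$. We can select recursively $n$ terms, relabelled $y_1<\dots<y_n$, and finite intervals $J_k\subset\N$, such that $\min\supp y_1\ge Pn^2$, $\min J_{k+1}\ge4\max J_k$, and
\[\nu_k(p)<\e\quad\text{whenever }p\ge P\text{ and }p\notin J_k.\]
Put $a_k=k^{-1/2}$, $y=\sum_{k\le n}a_ky_k$ and $S=\|y\|_2$. For $I\subset[1,n]$ put $S_I=(\sum_{k\in I}a_k^2)^{1/2}$, and note that $\sum_{k\in I}a_k\le2\sqrt{|I|}$.

If integers $1\le p_k\le m$, $k\in I$, satisfy $\sum_{k\in I}p_k\le2m$, then
\begin{equation}\label{three}
\sum_{k\in I}a_k\sqrt{p_k/m}\,\nu_k(p_k)\le\sqrt{P/m}\sum_{k\in I}a_k+2\e S_I+2\max_{k\in I}a_k.
\end{equation}
The first term on the right accounts for $p_k<P$. The second accounts for $p_k\ge P$ with $p_k\notin J_k$, by the Cauchy--Schwarz inequality. For the remaining $k$, the numbers $\sqrt{p_k/m}\le1$ at least double at each step.

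Say that two vectors {\em meet} if their supports intersect. First let $u$ be a core of size $m\ge Pn^2$. Let $I$ be the set of $k$ for which $u$ meets $y_k$, and let $p_k$ be the number of children of $u$ meeting $y_k$. Then $\sum_kp_k\le m+n\le2m$, and \eqref{three} yields
\begin{equation}\label{large}
\langle u,y\rangle\le2\e S_I+3\max_{k\in I}a_k.
\end{equation}

Now let $Q\le S$ be the supremum of $\langle u,y\rangle$ over all cores $u$. Basis vectors give at most $1$. Let $u=m^{-1/2}\sum_{i\le m}u_i$ have any size $m\ge2$. The children which meet exactly one $y_k$ involve at most $m$ indices $k$. By \eqref{three}, they contribute at most $2\sqrt P+2\e S+2$ to $\langle u,y\rangle$.

Among the children which meet at least two of the $y_k$, the first contributes at most $Q/\sqrt2$. The others have size greater than $\min\supp y$, so they satisfy \eqref{large} with certain index sets $I_i$. Each $k$ lies in at most two of these sets. Their total contribution is thus at most
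\[m^{-1/2}\bigl(2\e\sqrt{2m}\,S+3\cdot4\sqrt m\bigr)\le3\e S+12.\]
We conclude that $Q\le Q/\sqrt2+2\sqrt P+14+5\e S$. By \eqref{core},
\[\frac{q(y)}{\|y\|_2}\le\frac{8\sqrt P+56}{S}+20\e+\Bigl(\sum_{i\ge n^2}i^{-2}\Bigr)^{1/2}.\]
Since $P$ does not depend on $n$ and $S^2=\sum_{k\le n}1/k\to\infty$, the right side is less than $21\e$ for large $n$.
\end{proof}

\end{document}
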